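# A short proof of Hawkins's theorem on the Hochschild complex of a diagram of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins proved that the Hochschild complex of a diagram of algebras carries an explicit $L_\infty$-structure governing its deformations, and that its cohomology is a Gerstenhaber algebra. We give a short proof over any commutative ring. All the brackets come from one recursion involving substitution of noncommutative power series, and the $L_\infty$-relations reduce to the Bianchi identity. The Gerstenhaber identities then follow from the $L_\infty$-relations for a nilpotent extension of the diagram.

## 1. The theorem

Let $k$ be a commutative ring and $\mathsf C$ a small category. Let $A$ be a *diagram of algebras*, that is, a functor from $\mathsf C$ to associative $k$-algebras, not necessarily unital. Write $m$ for the multiplications and $A_\phi$ for the structure maps. A *path* of length $p\ge0$ is a string
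$$\sigma=(i_0\xleftarrow{\phi_1}i_1\xleftarrow{\phi_2}\cdots\xleftarrow{\phi_p}i_p),$$
and $\bar\sigma$ denotes its composite. The Hochschild bicomplex and its total differential are
$$C^{p,q}=\prod_{\sigma\text{ of length }p}\operatorname{Hom}(A_{i_p}^{\otimes q},A_{i_0}),\qquad \delta=\delta_{\rm simp}+(-1)^p\delta_{\rm Hoch},$$
where $\delta_{\rm simp}$ and $\delta_{\rm Hoch}$ are the usual alternating sums. The cup product of $f\in C^{p,q}$ and $g\in C^{p',q'}$ is
$$(f\smile g)_{\sigma\tau}(a\otimes b)=(-1)^{qp'}f_\sigma(A_{\bar\tau}^{\otimes q}a)\cdot A_{\bar\sigma}\,g_\tau(b).$$
This is the Alexander–Whitney product in $p$ and the Hochschild cup product in $q$. Like those products it is associative, and $\delta$ is a derivation of it for the degree $p+q$.

Let $L$ be the total complex, graded by $|f|=p+q-1$. The *asimplicial* subcomplex $L_{\rm a}$ is the part with $q\ge1$. The *reduced* subcomplex $\bar L$ consists of the cochains that vanish on paths containing an identity arrow. Put $\bar L_{\rm a}=\bar L\cap L_{\rm a}$. All three are closed under $\smile$.

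A *skew diagram* consists of associative algebras $A'_i$, homomorphisms $A'_\phi$, and elements $u_{\psi,\phi}\in1+A'_{\operatorname{target}\psi}$ of the unitalizations, such that
$$A'_\psi A'_\phi(a)\,u_{\psi,\phi}=u_{\psi,\phi}\,A'_{\psi\phi}(a),\qquad A'_\chi(u_{\psi,\phi})\,u_{\chi,\psi\phi}=u_{\chi,\psi}\,u_{\chi\psi,\phi}.$$

**Theorem (Hawkins [H]).** *There are operations $P_n:L^{\otimes n}\to L$ of degree $2-n$, with $P_1=\delta$, given by explicit universal formulas with integer coefficients. They and their graded antisymmetrizations $\ell_n$ have the following properties.*

**(a)** *The $\ell_n$ make $L$ an $L_\infty$-algebra, and $L_{\rm a}$, $\bar L$, $\bar L_{\rm a}$ are $L_\infty$-subalgebras.*

**(b)** *An element $x=(f,g,h)\in C^{0,2}\oplus C^{1,1}\oplus C^{2,0}$ solves the Maurer–Cartan equation*
$$\sum_{n\ge1}P_n(x,\dots,x)=0$$
*if and only if $(m+f,\,A+g,\,1+h)$ is a skew diagram. The solutions in $\bar L_{\rm a}$ are exactly the deformations of $A$, that is, the pairs $(f,g)$ for which $(m+f,A+g)$ is a diagram of algebras. The equation is quartic on $L$ and cubic on $L_{\rm a}$.*

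**(c)** *The cup product and $\ell_2$ make the cohomology of each of the four complexes a Gerstenhaber algebra.*

If $\mathbb Q\subset k$, the equation in (b) is the usual $\sum_n\frac1{n!}\ell_n(x,\dots,x)=0$.

### Earlier proofs

Gerstenhaber and Schack [GS] introduced the complex, its cup product and its bracket. They obtained the Gerstenhaber identities indirectly, from their cohomology comparison theorem. Explicit $L_\infty$-structures were found for one morphism by Borisov [Bo] and by Frégier, Markl and Yau [FMY], and for morphisms with a common target by Barmeier and Frégier [BF]. Dinh Van and Lowen [DL] obtained an $L_\infty$-structure for prestacks by homotopy transfer, after constructing comparison maps and a homotopy relating their complex to the Hochschild complex of the Grothendieck construction.

Hawkins [H] gave the first explicit construction in general. He builds two combinatorial operads, *Quilt* and *mQuilt*, and proves that they act. He then verifies the $L_\infty$-relations by cancelling signed quilts in pairs, and finds a separate homotopy for each Gerstenhaber identity.

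The later direct proofs that I know also use combinatorial operads. Dinh Van, Hermans and Lowen extended the *Quilt* action to prestacks [DHL1], and gave a second construction using an operad of stacked boxes [DHL2]. Campos and Hermans [CH] computed the homology of *Quilt* and deduced an $E_2$-structure in characteristic zero.

### What is new

What is new here is the proof. It uses no auxiliary operad, no enumeration of trees, quilts or stackings, no comparison theorem and no homotopy transfer. The $L_\infty$-relations follow from two short lemmas (§§2–3), and the only signs in their proof come from the Koszul rule. Part (c) is deduced from part (a), so no homotopies have to be found (§5). No result of the papers above is used.

Hawkins's operads are bypassed, so statements about those operads themselves are not reproved. Our differential, cup product, binary bracket and Maurer–Cartan equation are his. The theorem does not require a term-by-term comparison of the higher brackets, and I do not make one.

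Several ideas are borrowed:

- The argument is modelled on Stasheff's description of the Gerstenhaber bracket by coderivations [St].
- The product $\boxtimes$ below is a form of Baues's coproduct on the cobar construction [Ba], and of the associative tensor product of representations up to homotopy [ACD]. For the use of such resolutions of $\mathsf C$ in this problem, see [Do].
- We treat $L_\infty$-structures as square-zero vector fields [AKSZ], and handle signs with auxiliary parameters [DM].
- Section 5 uses a derived bracket [KS].

## 2. Substitution of series

We allow scalars in a *parameter ring* $R$. This is a graded-commutative $k$-algebra on finitely many homogeneous generators, subject only to their squares being zero. The case $R=k$ is included. The Koszul sign rule is always in force, and commutators are graded.

A *family* $M$ assigns a graded $k$-module $M_i$ to each object $i$ of $\mathsf C$. Families are tensored objectwise. For each arrow $\phi$, including identities, take a variable $t_\phi$ of degree $1$, and put $t_\sigma=t_{\phi_1}\cdots t_{\phi_p}$. A *series* $u:M\to N$ is a homogeneous formal sum
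$$u=\sum_\sigma t_\sigma u_\sigma,\qquad u_\sigma\in R\otimes\operatorname{Hom}(M_{i_p},N_{i_0}).$$
Series are composed by letting the variables graded-commute with the coefficients. Here $t_\sigma t_\tau=t_{\sigma\tau}$ if the paths can be concatenated, and $t_\sigma t_\tau=0$ otherwise. A series supported on paths of length $0$ is *constant*; it is just a family of maps.

Let $\partial$ be the degree $1$ derivation that kills coefficients and satisfies
$$\partial t_\chi=-\sum_{\psi\phi=\chi}t_\psi t_\phi .$$
Associativity in $\mathsf C$ gives $\partial^2=0$.

Write $u=u_0+\sum_\chi u^\chi$, where $u_0$ is constant and $u^\chi$ collects the paths of positive length with composite $\chi$.

A *connection* on $M$ is any series $F:M\to M$ of degree $1$. Put $F^\sigma=F^{\phi_1}\cdots F^{\phi_p}$; for $p=0$ this means the identity of $M_{i_0}$. Substituting $F^\phi$ for $t_\phi$ in a series $u:N\to N'$ gives
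$$u[F]=\sum_\sigma F^\sigma\otimes u_\sigma\ :\ M\otimes N\to M\otimes N',$$
where $(t_\tau a)\otimes b$ means $t_\tau(a\otimes b)$. The coefficient of $t_\tau$ in $u[F]$ is a finite sum, indexed by the ways of cutting $\tau$ into pieces. Since $F^\sigma$ has the same degree as $t_\sigma$, substitution is $R$-linear and
$$(uv)[F]=u[F]\,v[F],\qquad a[F]=1\otimes a\quad\text{for constant }a.\tag{1}$$

For connections $F$ on $M$ and $G$ on $N$, define a connection on $M\otimes N$ by
$$F\boxtimes G=F_0\otimes1+G[F].$$
The connection $t=\sum_\phi t_\phi$ on the constant family $k$ satisfies $t\boxtimes F=F=F\boxtimes t$.

Finally, adjoin to $R$ a new parameter $\theta$ of degree $-1$, and put
$$K(F)=\partial F+F^2,\qquad \widetilde F=F+\theta K(F).$$
Thus $K(F)$ is the curvature of $F$, and $\widetilde F$ is again a connection. Note that $K(t)=0$.

**Lemma 1.** *The product $\boxtimes$ is associative, $\widetilde F\boxtimes\widetilde G=\widetilde{F\boxtimes G}$, and $K(\widetilde F)=K(F)$.*

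*Proof.* Substitution preserves the composite of a path, so $(F\boxtimes G)^\chi=G^\chi[F]$. By (1) it follows that $u[F\boxtimes G]=(u[G])[F]$. Hence both bracketings of $F\boxtimes G\boxtimes H$ equal
$$F_0\otimes1\otimes1+1\otimes G_0\otimes1+(H[G])[F].$$

Let $D=\partial+[F_0,-]$, with $F_0$ acting on the first tensor factor. Then
$$K(F)^\chi=DF^\chi+\sum_{\psi\phi=\chi}F^\psi F^\phi=DF^\chi-(\partial t_\chi)[F].$$
This is the case $u=t_\chi$ of the chain rule
$$u[\widetilde F]=u[F]+\theta\bigl(D(u[F])-(\partial u)[F]\bigr).$$
Both sides are multiplicative in $u$, because $\theta D$ and $\theta\partial$ are derivations of degree $0$ and $\theta^2=0$. So the rule holds for $u=t_\sigma$. Tensoring with $u_\sigma$ and summing gives it for every $u$. Therefore
$$\begin{aligned}\widetilde F\boxtimes\widetilde G&=(F_0+\theta F_0^2)\otimes1+G[\widetilde F]+\theta(\partial G+G^2)[F]\\&=F\boxtimes G+\theta\bigl(F_0^2\otimes1+D(G[F])+G[F]^2\bigr)\\&=F\boxtimes G+\theta K(F\boxtimes G).\end{aligned}$$

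The last assertion is the Bianchi identity. With $K=K(F)$ we have $\partial K=KF-FK$, so $K(\widetilde F)=K-\theta(\partial K+FK-KF)=K$. ∎

## 3. Extending a cochain to the tensor coalgebra

Let $V$ be the family of modules $A_i$, placed in degree $-1$, and let $T=\bigoplus_{n\ge0}V^{\otimes n}$. Let $\pi_n:T\to V^{\otimes n}$ be the projections, and put $\pi=\pi_1$. The deconcatenation coproduct $\Delta:T\to T\otimes T$ satisfies $(\pi_r\otimes\pi_s)\Delta=\pi_{r+s}$.

**Lemma 2.** *For every series $\alpha:T\to V$ of degree $1$ there is exactly one connection $F=\Phi(\alpha)$ on $T$ with*
$$\pi_0F=t\pi_0,\qquad \pi F=\alpha,\qquad \Delta F=(F\boxtimes F)\Delta.\tag{2}$$
*It is given by the recursion*
$$\pi_0F=t\pi_0,\qquad \pi_{n+1}F=(\pi_n\otimes1)\bigl(F_0\otimes\pi+\alpha[F]\bigr)\Delta.\tag{3}$$

*Proof.* Applying $\pi_n\otimes\pi$ to the last equation of (2) gives (3). The coefficient of $t_\sigma$ on the right of (3) depends on $F$ only through $\pi_nF_\sigma$ and the $F_\tau$ with $\tau$ shorter than $\sigma$. So (3) has exactly one solution, by induction on the length of $\sigma$ and then on $n$. No completion is needed, since $V^{\otimes n}$ lies in degree $-n$ and $R$ lies in finitely many degrees.

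We check that this solution satisfies (2). Since $\pi_0F_0=0$ and $\pi_0F^\sigma=t_\sigma\pi_0$, the case $n=0$ of (3) says that $\pi F=\alpha$. Put
$$E=\Delta F-(F\boxtimes F)\Delta.$$
Then $(1\otimes\pi_0)E=0$ because $F\boxtimes t=F$, and $(1\otimes\pi)E=0$ by (3).

The two bracketings of $F\boxtimes F\boxtimes F$ give
$$\begin{aligned}(1\otimes\Delta)(F\boxtimes F)-(F\boxtimes F\boxtimes F)(1\otimes\Delta)&=E[F],\\(\Delta\otimes1)(F\boxtimes F)-(F\boxtimes F\boxtimes F)(\Delta\otimes1)&=X,\end{aligned}$$
where
$$X=E_0\otimes1+\sum_\sigma\bigl(\Delta F^\sigma-(F\boxtimes F)^\sigma\Delta\bigr)\otimes F_\sigma .$$
Coassociativity of $\Delta$ now yields
$$(1\otimes\Delta)E=(\Delta\otimes1)E-E[F]\Delta+X\Delta.$$
Apply $1\otimes\pi_n\otimes\pi$. The first two terms on the right vanish, because $(1\otimes\pi)E=0$. Thus
$$(1\otimes\pi_{n+1})E=(1\otimes\pi_n\otimes\pi)X\Delta.\tag{4}$$

Suppose that $E$ vanishes on paths of length less than $p$. The difference $\Delta F^\sigma-(F\boxtimes F)^\sigma\Delta$ telescopes into a sum of products, each with one factor $E^{\phi_j}$ and all other factors of positive length. On paths of length $p$, therefore,
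$$X=E_0\otimes1+\sum_\chi E^\chi\otimes F_\chi.$$
So if $(1\otimes\pi_n)E$ vanishes on paths of length $p$, then by (4) so does $(1\otimes\pi_{n+1})E$. Induction on $n$ shows that $E$ vanishes in length $p$, and induction on $p$ gives $E=0$. ∎

Define
$$Q(\alpha)=\pi K(\Phi(\alpha))=\partial\alpha+\alpha\,\Phi(\alpha).\tag{5}$$
The next statement says that the vector field $Q$ has square zero.

**Proposition 3.** $Q(\alpha+\theta Q(\alpha))=Q(\alpha)$.

*Proof.* If a constant series $a$ of degree $0$ satisfies $aF=Ga$, then also $a\widetilde F=\widetilde Ga$. Take $F=\Phi(\alpha)$, and apply this with $a=\pi_0$ and with $a=\Delta$. By Lemma 1,
$$\pi_0\widetilde F=t\pi_0,\qquad\pi\widetilde F=\alpha+\theta Q(\alpha),\qquad\Delta\widetilde F=(\widetilde F\boxtimes\widetilde F)\Delta.$$
Uniqueness in Lemma 2 gives $\widetilde F=\Phi(\alpha+\theta Q(\alpha))$. Hence $Q(\alpha+\theta Q(\alpha))=\pi K(\widetilde F)=\pi K(F)=Q(\alpha)$. ∎

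## 4. Proof of (a) and (b)

Identify a cochain $f\in C^{p,q}$ with the series
$$(-1)^{(q-1)(q-2)/2}\sum_\sigma t_\sigma f_\sigma\pi_q\ :\ T\to V,\tag{6}$$
which has degree $p+q-1$. The sign serves only to match the conventions of §1. Series $T\to V$ are then the homogeneous elements of $R\otimes L$.

### 4.1. The zeros of $Q$

Let $R=k$, and let $\alpha=(m',A',h)\in C^{0,2}\oplus C^{1,1}\oplus C^{2,0}$ be arbitrary. As a series,
$$\alpha=m'\pi_2+\sum t_\phi A'_\phi\pi-\sum t_\psi t_\phi h_{\psi,\phi}\pi_0 .$$
To evaluate (5) we need only $\pi_0F=t\pi_0$, $\pi F=\alpha$ and $\pi_2F$, where $F=\Phi(\alpha)$. By (3), the coefficients of $\pi_2F$ on paths of length $0,1,2,3$ are
$$\begin{gathered}m'\otimes1+1\otimes m',\qquad A'_\phi\otimes A'_\phi,\qquad -h_{\psi,\phi}\otimes A'_{\psi\phi}-A'_\psi A'_\phi\otimes h_{\psi,\phi},\\ A'_\chi h_{\psi,\phi}\otimes h_{\chi,\psi\phi}-h_{\chi,\psi}\otimes h_{\chi\psi,\phi}.\end{gathered}$$
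Write $m'$ as juxtaposition, and put $u=1+h$, where $1$ is a formal unit fixed by every $A'_\phi$. The four components of the cochain $Q(\alpha)$ are then
$$\begin{aligned}(0,3):&\quad a(bc)-(ab)c,\\(1,2):&\quad A'_\phi(ab)-A'_\phi(a)A'_\phi(b),\\(2,1):&\quad A'_\psi A'_\phi(a)\,u_{\psi,\phi}-u_{\psi,\phi}\,A'_{\psi\phi}(a),\\(3,0):&\quad A'_\chi(u_{\psi,\phi})\,u_{\chi,\psi\phi}-u_{\chi,\psi}\,u_{\chi\psi,\phi}.\end{aligned}\tag{7}$$
So the zeros of $Q$ are exactly the skew diagrams on the modules $A_i$. In particular, the given structure $\mu=(m,A,0)$ satisfies $Q(\mu)=0$.

### 4.2. The operations

Unwinding (3) and (5) writes each component of $Q(\alpha)$ as a signed sum of composites of the multilinear components of $\alpha$. The sum is finite for degree reasons. Put $\alpha=\mu+x$ and expand. In each term with $n$ occurrences of $x$, replace these occurrences by $x_1,\dots,x_n$ in some fixed order.

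This defines multilinear expressions $P_n(x_1,\dots,x_n)$ in elements $x_j\in R\otimes L$ of degree $1$, and
$$Q(\mu+x)=\sum_{n\ge1}P_n(x,\dots,x).\tag{8}$$

For homogeneous $f_1,\dots,f_n\in L$ of arbitrary degrees, take parameters $\epsilon_j$ of degree $1-|f_j|$. Define $P_n(f_1,\dots,f_n)$ by
$$P_n(\epsilon_1f_1,\dots,\epsilon_nf_n)=\pm\,\epsilon_1\cdots\epsilon_n\,P_n(f_1,\dots,f_n),$$
with the Koszul sign for an operation of degree $2-n$. Scalars come out of each composite with signs that depend only on degrees. So the $R$-linear extension of this operation agrees with the original expression on all elements of degree $1$.

On elements of degree $1$ the graded antisymmetrization is
$$\ell_n(x_1,\dots,x_n)=\sum_{s\in S_n}P_n(x_{s(1)},\dots,x_{s(n)}).$$
Neither $\ell_n$ nor (8) depends on the order chosen above.

**Proof of (b).** The first assertion follows from (7) and (8). An element $x=(f,g,h)$ lies in $\bar L_{\rm a}$ exactly when $h=0$ and $A+g$ preserves identities. In that case the vanishing of (7) says that $(m+f,A+g)$ is a diagram of algebras. The composites occurring in §4.1 have at most four factors, and at most three when $h=0$. ∎

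### 4.3. The $L_\infty$-relations

Let $x_j=\epsilon_jf_j$ be as above. For $I\subset\{1,\dots,n\}$, let $x_I$ be the list $(x_j)_{j\in I}$. On elements of degree $1$ the $L_\infty$-relations take the sign-free form
$$\sum_{I\ne\emptyset}\ell\bigl(x_{I^c},\ell(x_I)\bigr)=0.\tag{9}$$
Moving the $\epsilon_j$ to the front gives the usual signed form for the $f_j$.

Take $\alpha=\mu+x_1+\dots+x_n$. Since $\epsilon_j^2=0$, equation (8) gives $Q(\alpha)=\sum_{I\neq\emptyset}\ell(x_I)$. This element is even, so it commutes with $\theta$. Proposition 3 and a second application of (8) give
$$0=Q(\alpha+Q(\alpha)\theta)-Q(\alpha)=\sum_J\sum_{I\ne\emptyset}\ell\bigl(x_J,\ell(x_I)\bigr)\,\theta .$$
The part divisible by $\epsilon_1\cdots\epsilon_n$ is (9).

### 4.4. The first two operations

We now use that $V$ and $T$ are functors on $\mathsf C$. On any functor $N$, let $\rho$ denote the connection $\sum t_\phi N_\phi$. Then $\mu=m+\rho\pi$, where $m$ is extended by zero to $T$. For series $u,v$ between functors, put
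$$u\otimes1=\sum t_\sigma(u_\sigma\otimes N_{\bar\sigma}),\qquad1\otimes u=\sum t_\sigma(N_{\bar\sigma}\otimes u_\sigma),\qquad u\otimes v=(u\otimes1)(1\otimes v).$$
The first two operations preserve composition. The factors $u\otimes1$ and $1\otimes v$ commute if $u$ or $v$ is a natural transformation of degree $0$.

For $f:T\to V$, let $\hat f=\sum_{r,s}1^{\otimes r}\otimes f\otimes1^{\otimes s}:T\to T$ be the usual coderivation. It satisfies
$$\pi\hat f=f,\qquad\Delta\hat f=(\hat f\otimes1+1\otimes\hat f)\Delta .$$

For $\alpha=\mu+x$, the recursion (3) reads
$$\pi_{n+1}F=(\pi_n\otimes1)\bigl(F\otimes\pi+1\otimes m+x[F]\bigr)\Delta.\tag{10}$$
At $x=0$ its solution is $\rho+\hat m$. Since $x[\rho+\hat m]=1\otimes x$, its solution to first order in $x$ is $\rho+\hat m+\hat x$. Insert this into
$$Q(\alpha)=\partial\alpha+\rho\alpha+m\pi_2F+xF,$$
and use (10) for $\pi_2F$.

The linear terms give, for $f$ of any degree,
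$$P_1f=\bigl(\partial f+\rho f-(-1)^{|f|}f\rho\bigr)+\bigl(m(f\otimes\pi+\pi\otimes f)\Delta-(-1)^{|f|}f\hat m\bigr).\tag{11}$$
The first parenthesis is $\delta_{\rm simp}f$. The second acts on coefficients as $(-1)^{p+q-1}\delta_{\rm Hoch}$, which (6) turns into $(-1)^p\delta_{\rm Hoch}$. Hence $P_1=\delta$.

The quadratic terms show that, for $x,y$ of degree $1$, we may take
$$P_2(x,y)=x\hat y+m\sum_\sigma\sum_{j=1}^p\bigl(\rho^{\phi_1}\cdots\rho^{\phi_{j-1}}\,y^{\phi_j}\,\rho^{\phi_{j+1}}\cdots\rho^{\phi_p}\otimes x_\sigma\bigr)\Delta.\tag{12}$$
For $f\in C^{p,q}$ and $g\in C^{p',q'}$, the two terms of $P_2(f,g)$ are as follows.

- The first is $f\hat g$. It inserts $g$ into the $i$th argument of $f$, with sign $(-1)^{(q-1)p'+(q-i)(q'-1)}$.
- The second inserts the path of $g$ in place of the $j$th arrow of the path of $f$, and multiplies the values in the order $g\cdot f$. Its sign is $(-1)^{(p-j)(p'-1)+q(p'+q'-1)}$.

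This is the Gerstenhaber–Schack composition product, with the signs of [H]. So $\ell_2$ is their bracket.

### 4.5. The subalgebras

The number $q-1$ is additive under composition of multilinear maps, and $\mu$ has $q\ge1$. So $L_{\rm a}$ is closed under every $P_n$.

Call a series *reduced* if it involves no variable $t_{\rm id}$. Let $x$ be reduced and of degree $1$, and put $\alpha=\mu+x$. Let $e=\sum_it_{{\rm id}_i}$, with identity maps as coefficients, and write $\Phi(\alpha)=e+G$.

Since $\alpha-e\pi$ is reduced, $\alpha[e+G]=e\otimes\pi+\alpha[G]$. Thus (3) becomes
$$\pi_0G=(t-e)\pi_0,\qquad\pi_{n+1}G=(\pi_n\otimes1)\bigl(G_0\otimes\pi+\alpha[G]\bigr)\Delta.$$
The induction that solves this recursion shows that $G$ is reduced. Now
$$K(e+G)=(\partial e+e^2)+(\partial G+[e,G])+G^2 .$$
In $\partial e+e^2$, the factorizations that involve an identity arrow cancel. The same happens in $\partial t_\chi+[e,t_\chi]$ for $\chi\ne{\rm id}$, so the derivation $\partial+[e,-]$ preserves reduced series. Hence $Q(\mu+x)=\pi K(e+G)$ is reduced.

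Take $x=\sum\epsilon_jf_j$ with $f_j\in\bar L$. The coefficient of $\epsilon_1\cdots\epsilon_n$ shows that $\ell_n(f_1,\dots,f_n)\in\bar L$. So $\bar L$ and $\bar L_{\rm a}$ are subalgebras, and (a) is proved. ∎

## 5. Proof of (c)

In this section $L$ denotes any one of the four complexes, and $[\,,]=\ell_2$. By (9) for $n=2,3$, the bracket induces a graded Lie bracket on cohomology. It remains to show that cocycles $f,g,z$ satisfy, modulo coboundaries,
$$f\smile g=\kappa\,g\smile f,\qquad[z,f\smile g]=[z,f]\smile g+(-1)^{|z|(|f|+1)}f\smile[z,g],\tag{13}$$
where $\kappa=(-1)^{(|f|+1)(|g|+1)}$.

Under (6), the cup product is the first of the two products
$$f\smile g=(-1)^{|f|}m(f\otimes1)(1\otimes g)\Delta,\qquad f\smile'g=(-1)^{|f|}m(1\otimes f)(g\otimes1)\Delta .$$
We shall realize both as brackets in the complex of a larger diagram.

**The larger diagram.** Fix $\lambda\in\{0,1\}$. Let $\Lambda$ be the unital $k$-algebra with basis $1,\xi,\eta,\zeta$, in which
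$$\xi\eta=\zeta,\qquad\eta\xi=\lambda\zeta,$$
and all other products of $\xi,\eta,\zeta$ vanish. Let $J$ be the span of $\xi,\eta,\zeta$.

Let $\mathfrak g$ be the complex of the same type as $L$ for the diagram $A\otimes\Lambda=A\oplus AJ$. By (a), it is an $L_\infty$-algebra. Let $\mathfrak k\subset\mathfrak g$ consist of the cochains that send arguments in $A$ to values in $A$. This is an $L_\infty$-subalgebra, because the brackets are sums of composites. Restricting to arguments in $A$ and projecting the values to $AJ$ identifies the complex $\mathfrak g/\mathfrak k$ with $L\otimes J$.

Write $\sim$ for congruence modulo $\mathfrak k+\delta\mathfrak g$.

**A derived bracket.** For $u,v\in\mathfrak g$ with $\delta u,\delta v\in\mathfrak k$, put $u*v=(-1)^{|u|}[\delta u,v]$. Then
$$u*v\sim-(-1)^{(|u|+1)(|v|+1)}\,v*u,\tag{14}$$
$$u*v\sim0\quad\text{if }u\in\mathfrak k\text{ or }v\in\mathfrak k,\tag{15}$$
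$$[w,u*v]\sim[w,u]*v+(-1)^{|w|(|u|+1)}\,u*[w,v]\quad\text{for cocycles }w\in\mathfrak k.\tag{16}$$
Indeed, (14) follows by expanding $\delta[u,v]$. Statement (15) is clear for $v\in\mathfrak k$, and then follows for $u\in\mathfrak k$ by (14). For (16), apply the relation of arity three to $w,\delta u,v$. It gives the Jacobi identity up to the terms $\pm\delta\ell_3(w,\delta u,v)\in\delta\mathfrak g$ and $\pm\ell_3(w,\delta u,\delta v)\in\mathfrak k$. Then use $[w,\delta u]=(-1)^{|w|}\delta[w,u]$.

**Computing the derived bracket.** For $f\in L$ and $r\in J$, let $fr\in\mathfrak g$ be the cochain that equals $f(\cdots)r$ on arguments in $A$ and vanishes if any argument lies in $AJ$. Note that $f\zeta\sim0$ exactly when $f$ is a coboundary. We claim that for cocycles $f,g$ and for $r,s\in J$,
$$(fr)*(gs)=(f\smile g)\,rs+(f\smile'g)\,sr.\tag{17}$$

Let $\pi_J$ be $\pi$ followed by the projection onto $AJ$. The projection $A\otimes\Lambda\to A$ is a morphism of diagrams of algebras. So (11) and $\delta f=0$ give
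$$\delta(fr)=m(fr\otimes\pi_J+\pi_J\otimes fr)\Delta .$$
This cochain has values in $A\zeta$. Such values give zero when inserted into $gs$, and also when multiplied on either side by a value of $gs$. By (12), the only surviving term of $[\delta(fr),gs]$ is therefore $\delta(fr)\,\widehat{gs}$. Since $(fr)\widehat{gs}=0$ and $\pi_J\widehat{gs}=gs$, this term equals
$$m(fr\otimes1)(1\otimes gs)\Delta+m(1\otimes fr)(gs\otimes1)\Delta,$$
which proves (17).

We need one more way of extending a cochain. For $g\in L$, define $g^\Lambda\in\mathfrak k$ by
$$g^\Lambda(a_1r_1,\dots,a_qr_q)=g(a_1,\dots,a_q)\,r_1\cdots r_q\qquad(r_j\in\Lambda).$$
The definition of $\delta$ gives $\delta(g^\Lambda)=(\delta g)^\Lambda$.

**Commutativity.** First take $\lambda=0$. Equations (14) and (17), applied to $f\xi$ and $g\eta$, show that $f\smile g+\kappa\,g\smile'f$ is a coboundary.

Next take $\lambda=1$, so that $\Lambda$ is commutative. Then $\xi\cdot g^\Lambda$ is a cocycle congruent to $g\xi$ modulo $\mathfrak k$. By (17) and (15),
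$$(g\smile f+g\smile'f)\zeta=(g\xi)*(f\eta)\sim(\xi\cdot g^\Lambda)*(f\eta)=0 .$$
Together these give the first identity in (13).

**The Leibniz rule.** Take $\lambda=0$. On arguments in $A$, each term of $[z^\Lambda,fr]$ is the corresponding term of $[z,f]$, multiplied by $r$. Hence $[z^\Lambda,fr]\equiv[z,f]r$ modulo $\mathfrak k$.

Apply (16) with $w=z^\Lambda$, $u=f\xi$ and $v=g\eta$. By (15) and (17) it becomes
$$[z,f\smile g]\,\zeta\sim\bigl([z,f]\smile g+(-1)^{|z|(|f|+1)}f\smile[z,g]\bigr)\zeta .$$
This is the second identity in (13), and the theorem is proved. ∎

**Remark.** Hawkins notes that his results also hold for diagrams with multiplication in a linear nonsymmetric multicategory. The proof above covers this case. It never interchanges two tensor factors $V$, and tensoring with $R$ or $\Lambda$ only forms finite direct sums. The formulas written on elements are identities between planar composites once $u=1+h$ is multiplied out. So the proof applies in any $k$-linear monoidal category with finite direct sums. Every $k$-linear multicategory embeds fully in one: take lists of objects, and then formal finite direct sums of lists.

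## References

[ACD] C. Arias Abad, M. Crainic, B. Dherin, *Tensor products of representations up to homotopy*, arXiv:1009.5852.

[AKSZ] M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky, *The geometry of the master equation and topological quantum field theory*, Int. J. Mod. Phys. A 12 (1997).

[Ba] H.-J. Baues, *The double bar and cobar constructions*, Compositio Math. 43 (1981).

[BF] S. Barmeier, Y. Frégier, *Deformation–obstruction theory for diagrams of algebras and applications to geometry*, arXiv:1806.05142.

[Bo] D. Borisov, *Formal deformations of morphisms of associative algebras*, Int. Math. Res. Not. (2005).

[CH] R. Campos, L. Hermans, *A Deligne conjecture for prestacks*, arXiv:2406.16652.

[DHL1] H. Dinh Van, L. Hermans, W. Lowen, *Operadic structure on the Gerstenhaber–Schack complex for prestacks*, arXiv:2010.07008.

[DHL2] H. Dinh Van, L. Hermans, W. Lowen, *Box operads and higher Gerstenhaber brackets*, arXiv:2305.20036.

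[DL] H. Dinh Van, W. Lowen, *The Gerstenhaber–Schack complex for prestacks*, arXiv:1508.03792.

[DM] P. Deligne, J. Morgan, *Notes on supersymmetry (following Joseph Bernstein)*, in *Quantum Fields and Strings*, vol. 1, AMS, 1999.

[Do] M. Doubek, *On resolutions of diagrams of algebras*, arXiv:1107.1408.

[FMY] Y. Frégier, M. Markl, D. Yau, *The $L_\infty$-deformation complex of diagrams of algebras*, arXiv:0812.2981.

[GS] M. Gerstenhaber, S. D. Schack, *Algebraic cohomology and deformation theory*, in *Deformation Theory of Algebras and Structures and Applications*, Kluwer, 1988.

[H] E. Hawkins, *Operations on the Hochschild bicomplex of a diagram of algebras*, Adv. Math. 428 (2023), 109156; arXiv:2002.00886.

[KS] Y. Kosmann-Schwarzbach, *Derived brackets*, Lett. Math. Phys. 69 (2004).

[St] J. Stasheff, *The intrinsic bracket on the deformation complex of an associative algebra*, J. Pure Appl. Algebra 89 (1993).
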